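# On the Topological Tverberg Theorem and Winding Numbers: A Short Proof

Claude

*Autonomous unpublished manuscript*

## Summary

Torsten Schöneborn showed in 2004 that the Topological Tverberg Theorem, a statement about maps $\Delta^{(d+1)(q-1)}\to\mathbb R^d$, is equivalent to the Winding Number Conjecture, which involves only the $(d-1)$-skeleton of this simplex. We give a shorter and more elementary proof, which works in the same way for all $d$ and $q$.

The proof has two steps. First, a generic map of the $(d-1)$-skeleton leaves only finitely many candidates for a Tverberg point, however it is extended. Second, we choose a separate extension for each candidate and let one additional coordinate select among them. Besides the definition of the winding number, the only topological tools are compactness and the Tietze extension theorem.

At the end we also recover Schöneborn's sharper statements for fixed $d\ge3$.

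## 1 Introduction

### 1.1 The Topological Tverberg Theorem

All maps are continuous. Let $d\ge1$ and $q\ge2$; the case $q=1$ is trivial. We write $\Delta:=\Delta^{(d+1)(q-1)}$ for the simplex with $(d+1)(q-1)+1$ vertices and $K$ for its $(d-1)$-skeleton.

**Definition 1.1.** A **Tverberg partition** of a map $F:\Delta\to\mathbb R^d$ is a set of $q$ pairwise disjoint faces whose images share a point. Such a point is a **Tverberg point**.

**Conjecture 1.2** ("Topological Tverberg Theorem", $\mathrm{TTT}(d,q)$). *Every map $\Delta\to\mathbb R^d$ has a Tverberg partition.*

Tverberg [Tve66] proved this for affine maps. For continuous maps, it was established

- for prime $q$ by Bárány, Shlosman and Szűcs [BSS81], and
- for prime powers $q$ by Özaydin [Öza87] and Volovikov [Vol96].

For every other $q$ it fails when $d$ is large. This was shown by Frick [Fri15], building on Mabillard and Wagner [MW15] and on [Öza87]; see [Sko18] for the full history. None of these results is used below.

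### 1.2 Earlier work on winding numbers

The equivalence with the Winding Number Conjecture is the main theorem of [Sch04]. A condensed version of the proof was published by Schöneborn and Ziegler [SZ05, Theorem 1.12], and it is the simplest one we know of. It has three stages.

1. The problem is reduced to the $d$-skeleton.
2. For $d\ge3$, each face receives its own triangulation of $\mathbb R^d$, and these triangulations are put in general position with respect to each other. The $d$-faces are then filled in by computing $\pi_{d-1}$ of a wedge of spheres.
3. This fails in the plane, where the group is not abelian. The case $d=2$ is therefore deduced from $d=3$ by comparing winding numbers in consecutive dimensions.

Our proof of the equivalence needs no intermediate conjecture, no triangulation of $\mathbb R^d$, no homotopy group of a wedge, and no separate planar case.

Several ingredients are borrowed. The easy implication, Lemma 2.6 and the vertex count in Lemma 2.7 appear in [Sch04] and are proved again here. Algebraically independent coordinates are a classical way to obtain general position. Adding $q-1$ vertices and one coordinate is an idea of de Longueville [deL01, Proposition 2.5], and the two pigeonhole arguments that force this coordinate to vanish occur in the third stage above. Using a function that vanishes on a skeleton is the constraint method of Gromov [Gro10, 2.9.c] and of Blagojević, Frick and Ziegler [BFZ14].

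What we add is the reduction to a finite set of candidates, together with a constraint that depends on the image point and thereby selects an extension.

## 2 The Winding Number Conjecture

**Definition 2.1.** Let $\sigma$ be a $d$-simplex and $\varphi:\partial\sigma\to\mathbb R^d\setminus\{p\}$ a map. For $d\ge2$, the **winding number** $W(\varphi,p)$ is the class of $\varphi$ in $\pi_{d-1}(\mathbb R^d\setminus\{p\})\cong\mathbb Z$. For $d=1$, it is declared to be zero exactly if both points of $\partial\sigma$ are mapped to the same side of $p$.

This is the definition used in [Sch04]. In every dimension it says that

$$W(\varphi,p)=0\iff \varphi\text{ extends to a map }\sigma\to\mathbb R^d\setminus\{p\}.\tag{$*$}$$

**Definition 2.2.** For a map $f:K\to\mathbb R^d$ and a face $\sigma$ of $\Delta$ of dimension at most $d$, put

$$W_f(\sigma):=\begin{cases}f(\sigma)&\text{if }\dim\sigma<d,\\ f(\partial\sigma)\cup\{p\notin f(\partial\sigma)\mid W(f|_{\partial\sigma},p)\ne0\}&\text{if }\dim\sigma=d.\end{cases}$$

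A **winding partition** of $f$ is a set of $q$ pairwise disjoint faces $\sigma_1,\dots,\sigma_q$ of dimension at most $d$ such that $W_f(\sigma_1)\cap\dots\cap W_f(\sigma_q)\ne\emptyset$.

**Winding Number Conjecture** ($\mathrm{WNC}(d,q)$). *Every map $K\to\mathbb R^d$ has a winding partition.*

**Theorem 2.3** (Schöneborn). *For each $q$, the Winding Number Conjecture holds for all $d$ if and only if the Topological Tverberg Theorem holds for all $d$. More precisely, for all $d$ and $q$,*

$$\mathrm{TTT}(d+1,q)\ \Longrightarrow\ \mathrm{WNC}(d,q)\ \Longrightarrow\ \mathrm{TTT}(d,q).$$

Winding numbers are related to extensions as follows.

**Lemma 2.4.** *Let $f:K\to\mathbb R^d$ be a map, and let $\sigma$ range over the faces of dimension at most $d$.*

*(a) Every extension $F:\Delta\to\mathbb R^d$ of $f$ satisfies $W_f(\sigma)\subseteq F(\sigma)$ for all $\sigma$.*

*(b) For each $p\in\mathbb R^d$ there is an extension $F_p:\Delta\to\mathbb R^d$ of $f$ such that, for all $\sigma$, $p\in F_p(\sigma)$ implies $p\in W_f(\sigma)$.*

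*Proof.* Only $d$-faces need attention, and (a) is immediate from $(*)$. For (b), use $(*)$ to fill in each $d$-face $\sigma$ with $p\notin W_f(\sigma)$ so that its image misses $p$. Fill in all remaining faces by coning, in order of increasing dimension. $\square$

By (a), every winding partition of $F|_K$ is a Tverberg partition of $F$. This proves the second implication of Theorem 2.3.

**Remark 2.5.** The idea for the first implication is to find a point $p$ that is a Tverberg point of *its own* extension $F_p$. Step 1 shows that only finitely many $p$ matter and that faces of dimension greater than $d$ cannot occur. Step 2 combines these finitely many $F_p$ into one map to $\mathbb R^{d+1}$.

### 2.1 Step 1: Reduction to finitely many points

**Lemma 2.6.** *For each map $f:K\to\mathbb R^d$ there is an $\varepsilon>0$ such that, whenever $\|g-f\|_\infty<\varepsilon$, all winding partitions of $g$ are winding partitions of $f$.*

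**Lemma 2.7.** *For each map $f:K\to\mathbb R^d$ and each $\varepsilon>0$ there are a map $g:K\to\mathbb R^d$ with $\|g-f\|_\infty<\varepsilon$ and a finite set $X\subset\mathbb R^d$ with the following property. If $\sigma_1,\dots,\sigma_q$ are pairwise disjoint nonempty faces of $\Delta$ and $p$ is a point with*

$$p\in g(\sigma_i)\quad\text{for all $i$ with }\dim\sigma_i<d,\tag{$**$}$$

*then $p\in X$ and all $\sigma_i$ have dimension at most $d$.*

*Proof of Lemma 2.6.* By Lemma 2.4, $W_f(\sigma)$ is the intersection of the sets $F(\sigma)$ over all extensions $F$, so it is compact. Let $S$ be a set of $q$ disjoint nonempty faces of dimension at most $d$ that is not a winding partition of $f$. The continuous function

$$p\mapsto\max_{\sigma\in S}\operatorname{dist}(p,W_f(\sigma))$$

is positive and tends to infinity with $|p|$. Hence there is a lower bound $\varepsilon>0$ that works for all of the finitely many such $S$.

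It remains to see that $\operatorname{dist}(p,W_f(\sigma))\ge\varepsilon$ implies $p\notin W_g(\sigma)$. This is clear if $\dim\sigma<d$. If $\dim\sigma=d$, the straight-line homotopy from $f|_{\partial\sigma}$ to $g|_{\partial\sigma}$ misses $p$, so $W(g|_{\partial\sigma},p)=W(f|_{\partial\sigma},p)=0$. $\square$

*Proof of Lemma 2.7.* Subdivide $K$ so finely that the $f$-image of every simplex has diameter less than $\varepsilon/2$. For the vertices $v$ of the subdivision, choose points $g(v)$ within $\varepsilon/2$ of $f(v)$ such that all their coordinates together are algebraically independent over $\mathbb Q$. This can be done one coordinate at a time, since each choice has to avoid only countably many values. Extend $g$ affinely over the simplices of the subdivision. Then $\|g-f\|_\infty<\varepsilon$.

Let $X$ be the set of all points that satisfy $(**)$ for some choice of faces. Consider such $p$ and $\sigma_1,\dots,\sigma_q$, numbered so that $\sigma_1,\dots,\sigma_k$ are the faces of dimension less than $d$. For $i\le k$, choose a simplex $\tau_i\subseteq\sigma_i$ of the subdivision with $p\in g(\tau_i)$. If $m$ denotes the number of irrational coordinates of $p$, then

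$$d\ \overset{(1)}{\le}\ \sum_{i=1}^q(d-\dim\sigma_i)\ \overset{(2)}{\le}\ \sum_{i=1}^k(d-\dim\tau_i)\ \overset{(3)}{\le}\ m\ \le\ d.$$

(1): The sum equals $q(d+1)$ minus the total number of vertices of the $\sigma_i$, and $\Delta$ has $q(d+1)-d$ vertices.

(2): We have $\dim\tau_i\le\dim\sigma_i$, and the omitted terms are at most zero.

(3): For each $i\le k$, write $p=\sum_v\lambda_vg(v)$ as a convex combination over the vertices of $\tau_i$, and pick a vertex $v_i$ with $\lambda_{v_i}\ne0$. Then

$$g(v_i)=\frac{p-\sum_{v\ne v_i}\lambda_vg(v)}{1-\sum_{v\ne v_i}\lambda_v}.$$

Let $L$ be the field generated over $\mathbb Q$ by the coordinates of the $g(v)$ for all vertices $v\notin\{v_1,\dots,v_k\}$. As the $\tau_i$ are disjoint, the formula shows that the $kd$ coordinates of $g(v_1),\dots,g(v_k)$ lie in a field generated over $L$ by $m+\sum_i\dim\tau_i$ numbers. These coordinates are algebraically independent over $L$, so $kd\le m+\sum_i\dim\tau_i$.

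Thus equality holds throughout. Equality in (2) shows that no $\sigma_i$ has dimension greater than $d$. The equality $m=d$ shows that no point of $X$ has a rational coordinate, so $X$ contains no segment. But $X$ is a finite union of convex sets $g(\tau_1)\cap\dots\cap g(\tau_k)$. Hence $X$ is finite. $\square$

### 2.2 Step 2: Selecting the extension

Let $\Delta':=\Delta^{(d+2)(q-1)}$ be the simplex obtained from $\Delta$ by adding $q-1$ new vertices. The next proposition gives the first implication of Theorem 2.3.

**Proposition 2.8.** *For each map $f:K\to\mathbb R^d$ there is a map $\Phi:\Delta'\to\mathbb R^{d+1}$ such that every Tverberg partition $\{\sigma'_1,\dots,\sigma'_q\}$ of $\Phi$ yields a winding partition $\{\sigma'_1\cap\Delta,\dots,\sigma'_q\cap\Delta\}$ of $f$.*

*Proof.* Take $\varepsilon$ from Lemma 2.6, and then $g$ and $X$ from Lemma 2.7. For each $p\in X$, let $F_p$ be an extension of $g$ as in Lemma 2.4(b). Fix a map $u:\mathbb R^d\to(0,\infty)$ that is injective on $X$, for instance the exponential of a generic linear form.

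*Construction.* Write the points of $\Delta'$ in barycentric coordinates as $(x,y)$, where $x$ belongs to the vertices of $\Delta$ and $y$ to the new vertices. Let $|x|$ and $|y|$ be the coordinate sums, so that $|x|+|y|=1$. Let $\rho(x)\ge0$ be the $(d+1)$-st largest coordinate of $x$. The function $\rho$ is continuous, and it vanishes exactly if $x$ has at most $d$ nonzero coordinates. Therefore

$$K=\{(x,y)\in\Delta'\ :\ |y|=\rho(x)=0\}.$$

For $p\in X$, consider the closed set

$$S_p:=\{(x,y)\in\Delta'\ :\ |y|=u(p)\,\rho(x)\}.$$

On $S_p$ we have $x\ne0$, since $x=0$ would force $y=0$. As $u$ is injective on $X$, any two of these finitely many sets meet exactly in $K$, where all $F_p$ agree with $g$. So the rules

$$H:=g\ \text{ on }K,\qquad H(x,y):=F_p\big(x/|x|\big)\ \text{ on }S_p\quad(p\in X)$$

define a continuous map on a closed subset of $\Delta'$. By the Tietze extension theorem, it extends to a map $H:\Delta'\to\mathbb R^d$. Put

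$$\Phi(x,y):=\Big(H(x,y),\ \ |y|-u\big(H(x,y)\big)\,\rho(x)\Big).$$

*Verification.* Let $\{\sigma'_1,\dots,\sigma'_q\}$ be a Tverberg partition of $\Phi$, and put $\sigma_i:=\sigma'_i\cap\Delta$. Choose points $(x_i,y_i)\in\sigma'_i$ with a common image $(p,h)$. Then

$$p=H(x_i,y_i)\quad\text{and}\quad h=|y_i|-u(p)\,\rho(x_i)\qquad\text{for all }i.$$

- There are only $q-1$ new vertices, so some $y_i$ is zero. Hence $h\le0$.
- There are fewer than $q(d+1)$ vertices in $\Delta$, so some $\rho(x_i)$ is zero. Hence $h\ge0$.

Thus $|y_i|=u(p)\,\rho(x_i)$ for all $i$.

If $\sigma_i$ has at most $d$ vertices, then $\rho(x_i)=0$ and therefore $y_i=0$. In this case $(x_i,y_i)\in\sigma_i\subseteq K$, so $\sigma_i$ is nonempty and $p\in g(\sigma_i)$. This is condition $(**)$. By Lemma 2.7, $p\in X$ and all $\sigma_i$ have dimension at most $d$.

Now $S_p$ is defined, and it contains every $(x_i,y_i)$. Hence

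$$p=F_p\big(x_i/|x_i|\big)\in F_p(\sigma_i)\qquad\text{for all }i.$$

By the choice of $F_p$, the point $p$ lies in every $W_g(\sigma_i)$. So $\{\sigma_1,\dots,\sigma_q\}$ is a winding partition of $g$, and by Lemma 2.6 also of $f$. $\square$

This completes the proof of Theorem 2.3.

### 2.3 The connection between Tverberg partitions and winding partitions in a fixed dimension

Schöneborn's proof also shows that the extra dimension is unnecessary if $d\ge3$. Theorem 2.3 does not depend on this refinement, but Step 1 gives it quickly. Here, and only here, we use the Hurewicz theorem [Hat02, Theorem 4.32 and Section 4.2]: if $n\ge2$ and $Z$ is $(n-1)$-connected, then the Hurewicz map $\pi_n(Z)\to H_n(Z)$ is an isomorphism.

**Proposition 2.9.** *Let $d\ne2$. For each map $f:K\to\mathbb R^d$ there is a map $F:\Delta\to\mathbb R^d$, with $F|_K$ as close to $f$ as desired, all of whose Tverberg partitions are winding partitions of $f$.*

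*Proof.* Choose $g$ and $X$ as before, with $\varepsilon$ as small as desired. For a $d$-face $\sigma$, let $Y:=X\setminus W_g(\sigma)$. We claim that $g|_{\partial\sigma}$ extends to a map $\sigma\to\mathbb R^d\setminus Y$.

For $d=1$, the affine extension works. For $d\ge3$, the space $\mathbb R^d\setminus Y$ is homotopy equivalent to a wedge of $(d-1)$-spheres, so it is $(d-2)$-connected. The Hurewicz theorem and excision give

$$\pi_{d-1}(\mathbb R^d\setminus Y)\ \cong\ H_{d-1}(\mathbb R^d\setminus Y)\ \cong\ \bigoplus_{p\in Y}H_{d-1}(\mathbb R^d\setminus\{p\})\ \cong\ \mathbb Z^Y.$$

As in [Sch04], the class of $g|_{\partial\sigma}$ corresponds to the list of its winding numbers about the points of $Y$. These are all zero, which proves the claim.

Fill in every $d$-face in this way, and all higher faces by coning. The resulting map $F$ satisfies $F(\sigma)\cap X\subseteq W_g(\sigma)$ whenever $\dim\sigma\le d$.

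A Tverberg partition $\{\sigma_1,\dots,\sigma_q\}$ of $F$ with Tverberg point $p$ satisfies $(**)$. So $p\in X$, all $\sigma_i$ have dimension at most $d$, and $p$ lies in every $W_g(\sigma_i)$. Lemma 2.6 finishes the proof. $\square$

**Corollary 2.10.** *Let $d\ne2$. The least number of Tverberg partitions of a map $\Delta\to\mathbb R^d$ equals the least number of winding partitions of a map $K\to\mathbb R^d$. In particular, $\mathrm{TTT}(d,q)$ and $\mathrm{WNC}(d,q)$ are equivalent.*

*Proof.* Lemma 2.4(a) gives one inequality and Proposition 2.9 the other. $\square$

**Remark 2.11.** In the plane we obtain $\mathrm{TTT}(3,q)\Rightarrow\mathrm{WNC}(2,q)\Rightarrow\mathrm{TTT}(2,q)$, exactly as in [Sch04] and [SZ05]. Whether $\mathrm{TTT}(2,q)$ implies $\mathrm{WNC}(2,q)$ is left open there, and we do not decide it.
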